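\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal constants in Stein's method without exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider normal approximation by means of a pair $(W,W')$ with equal
marginals and approximately linear regression. If $|W'-W|\le A$, we show that
the size of the difference contributes at most $13A/(18\sqrt{2\pi})$ to the
Kolmogorov distance, and that this constant cannot be improved. The bound
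extends to unbounded differences, and it improves on the known ones even for
exchangeable pairs. We also find the best leading constant in the third moment
bound. Exchangeability turns out to affect neither rate, but to lower the two
constants by the factors $13/9$ and $\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

The exchangeable pairs of \cite{Stein} are among the most widely used couplings
for normal approximation. \cite{Rollin} observed that the method can be based on
the identity $\E G(W')=\E G(W)$, for which equal marginals are enough. We work
in his setting and assume throughout that
\begin{equation}\label{setting}
\law(W')=\law(W),\quad \E W=0,\quad \Var W=1,\quad \E^WW'=(1-\lambda)W+R,
\end{equation}
where $0<\lambda<1$ and $\E^W$ is conditional expectation given $W$. Put
$V=W'-W$ and
\[
T=\frac{\E^WV^2}{2\lambda},\qquad \beta=\frac{\E|V|^3}{\lambda},\qquad
\eta=\E|1-T|+|1-\E T|+\frac{\E|R|}{\lambda}.
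\]
Since $\E R=0$ and $\E T=1-\E\{RW\}/\lambda$, we have $\eta=\E|1-T|$ if $R=0$,
and in general
\begin{equation}\label{eta}
\eta\le\frac1{2\lambda}\sqrt{\Var\E^WV^2}+\frac3\lambda\sqrt{\E R^2}.
\end{equation}
Let $Z$ be standard normal, with distribution function $\Phi$ and density
$\varphi$. Write $\varphi_0=\varphi(0)$ and
$\dk=\sup_z|\Prob[W\le z]-\Phi(z)|$.

Theorem~2.1 of \cite{Rollin}, which builds on \cite{RR}, bounds $\dk$ by
multiples of the two terms in \eqref{eta} plus a term for the size of $V$. That
term is $4(2/\pi)^{1/4}\sqrt\beta$ in general, and
$32A^3/\lambda+6A^2/\sqrt\lambda$ if $|V|\le A$. More is known for exchangeable
pairs. \cite{Stein} has $(2\pi)^{-1/4}\sqrt\beta$ when $R=0$. In the bounded
case, \cite{SS} and \cite{EL} have $1.5A+0.41A^3/\lambda$, the latter with a
truncation term for unbounded $V$. The closest result to ours is Corollary~2.1
of \cite{SZ}, which states that
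\begin{equation}\label{SZ}
\dk\le\E|1-T|+\E|R|/\lambda+3A
\end{equation}
for exchangeable pairs with $|V|\le A$. This is a gain in order, because
$A^3/\lambda\ge2A\,\E T$, and $A^3/\lambda$ is much larger than $A$ when large
steps are rare. The proof of \eqref{SZ} uses exchangeability, and we shall see
in Section~\ref{disc} that the general inequality behind it fails under
\eqref{setting} alone.

Our main result is that, under \eqref{setting} alone, $|V|\le A$ implies
\[
\dk\le\eta+\frac{13}{18\sqrt{2\pi}}\,A,
\]
and that the constant is optimal. Altogether we determine the following best
coefficients, as $A\to0$ or $\beta\to0$.
\[
\begin{array}{c|cc}
 &\text{equal marginals}&\text{exchangeable}\\ \hline
A&\frac{13}{18}\varphi_0=0.2881\ldots&\frac12\varphi_0=0.1994\ldots\\[2pt]
\sqrt\beta&\sqrt{\varphi_0/4}=0.3158\ldots&\sqrt{\varphi_0/8}=0.2233\ldots
\end{array}
\]
The bound with the first constant has no remainder. The other three carry
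remainders of lower order. We make no claim of optimality for $\eta$; note that
its middle term, which vanishes if $R=0$, is absent from \eqref{SZ}.

The idea is to keep R\"ollin's identity but to change the function $G$. We solve
the Stein equation of the least favourable jump process on each side of the
threshold $z$, and we join the two solutions with a corner at $z$. The corner
pays for the steps that cross $z$, so that no smoothing or concentration
inequality is needed. Bounding stationary expectations through one-sided
generator inequalities is a known device; see \cite{GZ}.

\section{Main results}

\subsection{A one-sided Stein inequality}\label{prelim}

The assumptions and all our bounds are unchanged if $(W,W')$ is replaced by
$(-W,-W')$. It is therefore enough to bound $\Prob[W\le z]-\Phi(z)$ from above.
By Cantelli's inequality this difference is at most
\[
\Gamma(z):=\frac1{1+\min(z,0)^2}-\Phi(z).
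\]
We use $z^2\Gamma(z)<1$ and the numerical bounds
\begin{equation}\label{Gamma}
\Gamma(z)<0.541,\qquad z\Gamma(z)<0.171,\qquad -z\Gamma(z)<0.37.
\end{equation}
The three maxima are $0.54094$, $0.16997$ and $0.3618$, attained near $-0.213$,
$0.752$ and $-1.6$.

\begin{lemma}\label{basic}
Let $f$ and $b$ be measurable, with $0\le f\le2$ and $-q\le b\le p$, where
$p,q\ge0$ and $p+q\le2$. Suppose that $b(w)-wf(w)=I[w\le z]-m$ for all $w$. Let
$G$ be a primitive of $f$, and let $H\ge0$. Assume that, almost surely,
\begin{equation}\label{c1}
G(W')-G(W)\ge Vf(W)+\tfrac12V^2b(W)-H(V),
\end{equation}
or that the pair is exchangeable and
\begin{equation}\label{c2}
V\bigl(f(W')-f(W)\bigr)\ge\tfrac12V^2\bigl(b(W)+b(W')\bigr)-2H(V).
\end{equation}
Then $\Prob[W\le z]\le m+\eta+\E H(V)/\lambda$.
\end{lemma}

\begin{proof}
In both cases, taking expectations gives
$\E\{Vf(W)+\frac12V^2b(W)\}\le\E H(V)$. By \eqref{setting} and $\E R=0$, this
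reads
\[
\E\{b(W)-Wf(W)\}\le\E\{(1-T)b(W)\}-\frac{\E\{R(f(W)-1)\}}\lambda
+\frac{\E H(V)}\lambda.
\]
The first term on the right is at most
$2\max\{\E(1-T)_+,\E(T-1)_+\}=\E|1-T|+|1-\E T|$, and the second is at most
$\E|R|/\lambda$.
\end{proof}

We now construct $f$ and $b$. For $A\ge0$, put
\[
\psi_A(t)=2t\int_0^1(1-\tau)e^{-A\tau t}d\tau,\qquad
k_w(t)=\exp\Bigl(wt-\int_0^t\psi_A(s)\,ds\Bigr).
\]
Given $0<m<1$ and $z$ with $Az<2$, define
\[
f_1(w)=(1-m)\int_0^\infty k_w(t)\,dt\quad(w\le z),\qquad
f_2(w)=m\int_{-\infty}^0k_w(t)\,dt\quad(w\in\mathbb R).
\]
The integrals converge, because $\psi_A(\infty)=2/A$ and $\psi_A(t)\le t$ for
all $t$. Define $b_1,b_2$ by the same formulas with $\psi_Ak_w$ in place of
$k_w$. Integrating $k_w'=(w-\psi_A)k_w$ gives
\[
b_1(w)-wf_1(w)=1-m,\qquad b_2(w)-wf_2(w)=-m,
\]
and Fubini's theorem gives
\begin{equation}\label{avg}
b_i(w)=2\int_0^1(1-\tau)f_i'(w-A\tau)\,d\tau.
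\end{equation}
We have $f_1'>0>f_2'$, and both $f_i'$ are increasing. Hence the $b_i$ are
increasing and $b_i\le f_i'$.

Let $(f,b)$ equal $(f_1,b_1)$ on $(-\infty,z]$ and $(f_2,b_2)$ on $(z,\infty)$.
Put $p=b_1(z)$, $q=-b_2(z)$ and $J=f_2(z)-f_1(z)$. Then
\begin{equation}\label{pq}
-q\le b\le p,\qquad p+q=1-zJ,\qquad 0\le f\le f_2(z)\ \text{ if }J\ge0.
\end{equation}

\subsection{Bounded and truncated differences}

Let $\kappa=13/(18\sqrt{2\pi})$.

\begin{theorem}[cf.\ Theorem 2.1 of \cite{Rollin}]\label{main}
Assume \eqref{setting}. Then, for every $A>0$,
\[
\dk\le\eta+\kappa A+\frac1\lambda\E\{V^2I[|V|>A]\}.
\]
In particular, $\dk\le\eta+\kappa A$ if $|V|\le A$, and
$\dk\le\eta+(1+\kappa)(\E|V|^\nu/\lambda)^{1/(\nu-1)}$ for every $\nu>2$.
\end{theorem}

Write $\psi=\psi_1$, $\Psi(x)=\int_0^x\psi$ and $r(x)=(e^x-1)/x$. Then
\[
\psi(x)=2-2r(-x),\qquad r(x)\ge e^{x/2},\qquad
k_z(t)=e^{zt-\Psi(At)/A^2}.
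\]
The right choice of $m$ will be $I_1/(I_1+I_2)$, where
\[
I_1=\int_0^\infty\bigl(1+\tfrac12\psi(At)\bigr)k_z(t)\,dt,\qquad
I_2=\int_{-\infty}^0r(At)k_z(t)\,dt.
\]
We estimate this ratio first. The substitutions in the proof approximate the
change of variable $\Psi(x)=\sigma^2/2$, familiar from the uniform asymptotics
of \cite{Temme}.

\begin{lemma}\label{key}
If $A>0$ and $Az\le3/5$, then $I_1/(I_1+I_2)\le\Phi(z)+\kappa A$.
\end{lemma}

\begin{proof}
Put $\zeta=Az$, $\gamma=\sqrt{1-2\zeta/9}$ and
\[
c_0=z+\tfrac{13}{18}A,\qquad c=c_0+\tfrac19Az_+^2,\qquad
\chi(s)=e^{cs-\gamma^2s^2/2}.
\]
We show that $I_1\le\int_0^\infty\chi$ and $I_2\ge\int_{-\infty}^0\chi$, so that
the ratio is at most $\Phi(c/\gamma)$. We then compare $\Phi(c/\gamma)$ with
$\Phi(z)$.

\smallskip\noindent\emph{The integral $I_1$.}
Substitute $At=x(\sigma)=\sigma+\sigma^2/9+\sigma^3/27$ with $\sigma=As\ge0$.
Let $u(\sigma)=\psi(x(\sigma))$ and $D=1+2\sigma/9+\sigma^2/18$, so that
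$x'=D+\sigma^2/18$. We claim that
\begin{equation}\label{u}
\sigma/D\le u\le\sigma.
\end{equation}
For $x\ge0$ we have $(3+x)e^{-x}\le3-2x+x^2/2$, as one sees by differentiating
twice. This is equivalent to $\psi(x)\le x/(1+x/3)$. Since
$x(\sigma)(1-\sigma/3)\le\sigma$, the upper bound follows.

For the lower bound, note that $\psi'+\frac23\psi$ equals $1$ at $0$. Its
derivative $\int_0^12\tau(\frac23-\tau)e^{-x\tau}d\tau$ is non-negative for
$x\ge0$, because $\int_0^1\tau(\frac23-\tau)d\tau=0$. Hence
$u'\ge x'(1-\frac23u)$. On the other hand, $u_0=\sigma/D$ satisfies
\[
x'(1-\tfrac23u_0)-u_0'
=\frac{\sigma^2\,(378-100\sigma+5\sigma^2-2\sigma^3+\sigma^4)}{2916\,D^2}\ge0,
\]
since the quartic equals $(\sigma^2-\sigma-7)^2+(18\sigma^2-114\sigma+329)$.
Thus $(u-u_0)'\ge-\frac23x'(u-u_0)$, which proves \eqref{u}.

By \eqref{u}, $ux'\ge\sigma+u\sigma^2/18$. As $u$ is increasing and $D\le5/3$ on
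$[0,2]$, we also have $u\ge\frac35\min(\sigma,2)$. For $0\le\zeta\le3/5$ it
follows that
\[
\frac{\sigma^2}{18}(2\zeta-u)
\le\max_{\sigma\ge0}\frac{\sigma^2}{18}\Bigl(2\zeta-\frac35\sigma\Bigr)
=\frac{400}{2187}\zeta^3\le\frac{\zeta^2}9,
\]
while for $\zeta<0$ the left side is non-positive. In both cases
$(\zeta-u)x'\le\zeta+\zeta_+^2/9-\gamma^2\sigma$. Integrating and dividing by
$A^2$, we get
\[
k_z(t)\le\exp\bigl((z+\tfrac19Az_+^2)s-\tfrac12\gamma^2s^2\bigr).
\]
Moreover,
\[
(1+\tfrac12u)x'\le(1+\tfrac12\sigma)x'
=1+\tfrac{13}{18}\sigma+\tfrac29\sigma^2+\tfrac1{18}\sigma^3\le e^{13\sigma/18}.
\]
Since $dt=x'\,ds$, this gives $I_1\le\int_0^\infty\chi$.

\smallskip\noindent\emph{The integral $I_2$.}
Keep only the range $At>-9/2$, and substitute $At=x=\frac92(e^{2\sigma/9}-1)$
with $\sigma=As\le0$. Then
\[
\Psi(x)=2\sum_{n\ge2}\frac{|x|^n}{n\,n!},\qquad
\frac{\sigma^2}2=2\sum_{n\ge2}\frac{|x|^n}n\cdot
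\frac12\Bigl(\frac29\Bigr)^{n-2}\sum_{j<n}\frac1j.
\]
The inequality $1/n!\le\frac12(\frac29)^{n-2}\sum_{j<n}1/j$ holds for $n=2,3,4$,
and then for all larger $n$ by induction. Hence $\Psi(x)\le\sigma^2/2$. Using
$r(x)\ge e^{x/2}$, we obtain
\[
I_2\ge\int_{-\infty}^0\chi_0(s)e^{\Delta(s)}ds,
\]
where
\[
\chi_0(s)=e^{c_0s-\gamma^2s^2/2},\qquad
\Delta=\Bigl(\frac zA+\frac12\Bigr)(x-\sigma)-\frac zA\,\frac{\sigma^2}9.
\]
Taylor's formula gives $0\le x-\sigma\le\sigma^2/9$ and
$x-\sigma\ge\sigma^2/9-2|\sigma|^3/243$. If $z\le0$, then $\Delta\ge0$. If
$z>0$, then $\Delta\ge A^2(s^2/18-2c_0|s|^3/243)$. Integration by parts on
$(-\infty,0)$ gives $c_0\int|s|^3\chi_0\le3\int s^2\chi_0$, and $6/243<1/18$,
so that $\int\Delta\chi_0\ge0$. Since $e^\Delta\ge1+\Delta$, in both cases
$I_2\ge\int_{-\infty}^0\chi_0\ge\int_{-\infty}^0\chi$.

\smallskip\noindent\emph{Comparison with $\Phi(z)$.}
Regard $y=c/\gamma$ as a function of $A$, with $y=z$ at $A=0$. Then
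\[
\frac{\partial}{\partial A}\Phi(y)=\kappa e^{-y^2/2}Y,\qquad
Y=\frac1\gamma\Bigl(1+\frac2{13}z_+^2+\frac{2zy}{13\gamma}\Bigr).
\]
It suffices to show that $Y\le e^{y^2/2}$ whenever $Az\le3/5$.

If $z\ge0$, then $z\le\gamma y\le y$ and
$y^2\ge c_0^2/\gamma^2\ge26\zeta/(9\gamma^2)$. Thus
$1/\gamma\le1+\zeta/(9\gamma^2)\le1+y^2/26$, and
$Y\le(1+y^2/26)(1+4y^2/13)\le e^{y^2/2}$.

If $z<0$, then $\gamma\ge1$, so $Y\le1$ when $y\ge0$. When $y<0$, we have
$|z|=\gamma|y|+\frac{13}{18}A\ge|y|$ and $A|z|/9=(\gamma^2-1)/2$. Therefore
\[
Y\le\frac1\gamma+\frac{\gamma^2-1}{2\gamma^2}+\frac{2y^2}{13}
\le1+\frac{2y^2}{13}\le e^{y^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z$. We may assume that $\kappa A<\Gamma(z)$. By \eqref{Gamma}, we then have
$A<1.88$ and $-1.3<Az<0.6$. Take the functions of Section~\ref{prelim} with
$m=I_1/(I_1+I_2)$. By Lemma~\ref{key}, it is enough to verify the hypotheses of
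Lemma~\ref{basic} with $H(v)=v^2I[|v|>A]$.

Let $G(y)=\int_z^yf$ and $G_i(y)=\int_z^yf_i$, and consider the parabolas
\[
P_w(y)=G(w)+f(w)(y-w)+\tfrac12b(w)(y-w)^2.
\]
We claim that $G(y)\ge P_w(y)$ for $|y-w|\le A$. Since $f_i'$ is increasing,
\eqref{avg} and Taylor's formula give
\begin{equation}\label{side}
G_i(w+v)\ge G_i(w)+vf_i(w)+\tfrac12v^2b_i(w)\qquad(v\ge-A)
\end{equation}
wherever both sides are defined. This settles the case in which $w$ and $y$ lie
on the same side of $z$.

For the other cases, observe that $G_2(z+A)=AmI_2$ and $P_z(z+A)=A(1-m)I_1$.
These are equal by the choice of $m$. The concave function $G_2-P_z$ thus
vanishes at $z$ and at $z+A$. It is therefore non-negative in between, and its
slope $J$ at $z$ is non-negative.

Let $w\le z<y\le w+A$. We have $P_w(z)\le P_z(z)$ by \eqref{side},
$P_w'(z)\le P_z'(z)$ because $b_1(w)\le f_1'$ on $[w,z]$, and $b(w)\le b(z)$.
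Hence $P_w(y)\le P_z(y)\le G(y)$. Now let $w-A\le y\le z<w$. The convex function
$G_1-G_2$ vanishes at $z$ with slope $-J\le0$. Hence
$G(y)\ge G_2(y)\ge P_w(y)$, by \eqref{side}. The claim is proved.

The function $f$ jumps upwards at $z$, and $f'\ge f_2'(z)\ge-q$ elsewhere.
Consequently $G(y)\ge P_w(y)-\frac12(p+q)(y-w)^2$ for all $w$ and $y$. So
\eqref{c1} holds, and the proof is complete, once we know that $p+q\le2$ and
$F:=f_2(z)\le2$.

If $z\ge0$, then $p+q\le1$ by \eqref{pq}, and
$F\le\int_{-\infty}^0e^{-t^2/2}dt<2$.

Let $z<0$ and put $\eps=A|z|/2<0.65$. Since $r(x)r(-x)\ge1$ and
$r(-x)=1-\psi(x)/2$, the Cauchy--Schwarz inequality gives
\[
F^2\le mI_2\,(F+\tfrac12Aq)=(f_1(z)+\tfrac12Ap)(F+\tfrac12Aq).
\]
Solving for $J=F-f_1(z)$ and using $|z|F=q-m\le q$, we find
\[
p+q-1=|z|J\le\eps p+\frac{\eps q\,|z|F}{|z|F+\eps q}
\le\eps p+\frac{\eps q}{1+\eps}.
\]
This rearranges to $p+q\le1+\eps+\eps^2p$. Next, $k_z(t)\ge e^{zt-t^2/2}$ for
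$t\ge0$, and the Mills ratio satisfies $\Phi(z)/\varphi(z)\ge|z|/(1+z^2)$. Hence
\[
p=(1-m)\Bigl(1-|z|\int_0^\infty k_z\Bigr)\le\frac1{1+z^2}.
\]
It follows that $\eps p\le A/4$ and $p+q\le1+0.65\cdot1.47<2$.

If $z\le-1$, then $F\le q/|z|\le2$. If $-1<z<0$, then
$m\le\Phi(z)+\kappa A<1/(1+z^2)$. By convexity in $z$, also
\[
F/m\le\int_{-\infty}^0e^{zt-t^2/2}dt\le1.26+2.23|z|\le2(1+z^2),
\]
so that again $F\le2$.

The last assertion of the theorem follows with
$A=(\E|V|^\nu/\lambda)^{1/(\nu-1)}$.
\end{proof}

\subsection{Third moments}\label{third}

For the next two theorems we use the construction of Section~\ref{prelim} with
parameter $0$, for which
\[
f_1=(1-m)\frac{\Phi}{\varphi},\qquad f_2=m\,\frac{1-\Phi}{\varphi},\qquad
b_i=f_i'.
\]
Any prescribed jump $J\ge0$ is obtained by taking $m=\Phi(z)+J\varphi(z)$,
provided that $m<1$. The case $J=0$ gives the usual Stein solution $f_z$, which
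satisfies $0\le f_z\le\sqrt{2\pi}/4$ \citep[Lemma~2.3]{CGS}. Hence
$f\le\sqrt{2\pi}/4+J$.

Let $g$ equal $f_1''$ on $(-\infty,z]$ and $f_2''$ on $(z,\infty)$. We have
$f_i''=f_i+wf_i'$ and $f_i'''=2f_i'+wf_i''$. By the integral representations,
$g\ge0$, and both $g$ and $|g'|$ increase towards $z$ from either side.
Taylor's formula reads
\begin{equation}\label{taylor}
G(w+v)-G(w)-vf(w)-\tfrac12v^2b(w)
=\tfrac12\int_w^{w+v}(w+v-s)^2g(s)\,ds+S,
\end{equation}
where, with $u=|w+v-z|$,
\[
S=\begin{cases}
Ju-\frac12(p+q)u^2&\text{if }w\le z<w+v,\\
Ju+\frac12(p+q)u^2&\text{if }w+v\le z<w,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm3}
Assume \eqref{setting}. Then
\[
\dk\le\eta+\frac{\sqrt\beta}{2(2\pi)^{1/4}}+\frac\beta3.
\]
\end{theorem}

\begin{proof}
We may assume that $0<\beta<\infty$, since $\beta=0$ gives $\eta\ge2$. Define
$J$ by $\beta=16\varphi_0J^2$, and put $\rho=|z|J$. The asserted bound is
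$\eta+2\varphi_0J(1+\frac83J)$, so we may assume that
$2\varphi_0J(1+\frac83J)<\Gamma(z)$. Then $m<1$ and, by \eqref{Gamma},
\[
J<0.36,\qquad \rho(1+\tfrac83J)<0.464,\qquad \rho^2<1.26J.
\]
Thus $f\le1$, $p+q\le1+\rho<2$ and $g\le1+|z|(1+\rho)$.

The integral in \eqref{taylor} is non-negative for $v>0$, and $S\ge0$ for $v<0$.
Also
\begin{equation}\label{amgm}
Ju-\tfrac12(p+q)u^2\ge-\frac{(p+q)^2}{16J}u^3\qquad(u\ge0).
\end{equation}
So \eqref{c1} holds with $H(v)=\mu|v|^3$, where
\[
16J\mu=\max\bigl\{(1+\rho)^2,\ \tfrac83J+\tfrac83\rho(1+\rho)\bigr\}.
\]
Lemma~\ref{basic} bounds $\Prob[W\le z]-\Phi(z)$ by
$\eta+\varphi_0J(e^{-z^2/2}+16J\mu)$. It remains to check that
\[
2\rho+\rho^2\le1-e^{-z^2/2}+\tfrac{16}3J,\qquad
\tfrac83\rho(1+\rho)\le2-e^{-z^2/2}+\tfrac83J.
\]
If $|z|\le2$, then $J\ge\rho/2$ and hence $\rho<1/3$. The two inequalities
follow from $2\rho+\rho^2\le\frac83\rho$ and $\frac43\rho(1+2\rho)\le1$. If
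$|z|>2$, then $e^{-z^2/2}<0.14$. The first inequality follows from
$\frac{16}3J\ge4\rho^2$ and $2\rho-3\rho^2\le\frac13$, and the second from
$\frac83\rho(1+\rho)<1.82$.
\end{proof}

\subsection{Exchangeable pairs}

\begin{theorem}\label{exch}
There is an absolute constant $C$ such that every exchangeable pair with
\eqref{setting} satisfies
\begin{align*}
\dk&\le\eta+\frac A{2\sqrt{2\pi}}+CA^2\log\frac1A
&&\text{if }|V|\le A\le\tfrac12,\\
\dk&\le\eta+\frac{\sqrt\beta}{2\sqrt2\,(2\pi)^{1/4}}+C\beta\log\frac1\beta
&&\text{if }0<\beta\le\tfrac12.
\end{align*}
\end{theorem}

\begin{proof}
Let $\eps=A$ in the first case and $\eps=\sqrt\beta$ in the second. We may
assume that $\eps$ is small and that $\eta\le1$, so that $\E V^2\le4\lambda$.
Put $L=2\sqrt{\log(1/\eps)}$. Since $\Phi(-L)\le\eps^2$, monotonicity allows us
to assume that $|z|\le L$.

We use the functions of Section~\ref{third} with $J=O(\eps)$. Then $m<1$,
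$f\le1$, $p+q=1+O(L\eps)$, $g=O(L)$, and $g'=O(L^2)$ away from $z$. Condition
\eqref{c2} is symmetric in $W$ and $W'$, so let $v>0$ and $\bar w=w+v/2$. We
have
\begin{multline*}
f(w+v)-f(w)-\tfrac12v\bigl(b(w)+b(w+v)\bigr)\\
=-\int_w^{w+v}(s-\bar w)g(s)\,ds
+I[w\le z<w+v]\bigl(J+(p+q)(z-\bar w)\bigr).
\end{multline*}
The integral is always $O(Lv^2)$, and it is $O(L^2v^3)$ if the indicator
vanishes. The last bracket is at least $J-(p+q)v/2$.

In the first case, take $J=A/2+C'LA^2$ with a large constant $C'$. The right
side is then non-negative when $w\le z<w+v$ and $v\le A$. So \eqref{c2} holds
with $H(v)=O(L^2A^2v^2)$.

In the second case, \eqref{amgm} shows that \eqref{c2} holds with
$H(v)=\bigl((p+q)^2/(32J)+O(L)\bigr)|v|^3$. We take
$J=\sqrt{\beta/(32\varphi_0)}$.

Both bounds now follow from Lemma~\ref{basic} and $m\le\Phi(z)+\varphi_0J$.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{sharp}
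There are three sequences of pairs satisfying \eqref{setting}, with $\eta=0$ and
$|V|\le A=1/n$, such that, as $n\to\infty$, respectively
\begin{enumerate}
\item[(i)] $\dk\sim\kappa A$;
\item[(ii)] $\dk\sim\sqrt{\varphi_0\beta/4}$, and
$\dk\asymp(\E|V|^\nu/\lambda)^{1/(\nu-1)}$ for every $\nu>2$;
\item[(iii)] the pairs are exchangeable and
$\dk\sim\varphi_0A/2\sim\sqrt{\varphi_0\beta/8}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eps=2^{-n}A$. Consider a Markov chain that moves from $w$ to $w-\ell$ and
to $w+h$ with probabilities
\[
\lambda\,\frac{2+hw}{\ell(\ell+h)}\qquad\text{and}\qquad
\lambda\,\frac{2-\ell w}{h(\ell+h)},
\]
and otherwise stays at $w$. We always take $h=A$ at $w=0$ and $h=\eps$
elsewhere. The state spaces and the steps $\ell$ are as follows.
\begin{enumerate}
\item[(i)] The states are $\eps\mathbb Z\cap[-2/\eps,2/A]$. We take $\ell=w$ if
$0<w<A$, $\ell=\eps$ if $w<A-2/\eps$, and $\ell=A$ otherwise.
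\item[(ii)] The states are $\eps\mathbb Z\cap[-2/\eps,2/\eps]$, and $\ell=\eps$.
\item[(iii)] The states are those of (ii) outside $(0,A)$. We take $\ell=A$ at
$w=A$ and $\ell=\eps$ otherwise.
\end{enumerate}
The probabilities are non-negative, and they vanish for steps that would leave
the state space. For small $\lambda$ we thus have a finite Markov chain. Let
$(W,W')$ be two successive states under a stationary law. Chain (iii) moves only
between neighbouring states, so its pair is exchangeable.

Direct calculation gives
\[
\E^WV=-\lambda W,\qquad \E^WV^2=2\lambda,\qquad
\E^WV^3=\lambda\bigl(2(h-\ell)-\ell hW\bigr).
\]
From $\E V=0$ and $\E V^2=-2\E\{WV\}$ we get $\E W=0$ and $\E W^2=1$. So
\eqref{setting} holds with $\eta=0$. By Theorem~\ref{main}, $W$ converges in law
to $Z$, and hence $\E W_+\to\varphi_0$.

No step has $WW'<0$. The identity $\E W'_+=\E W_+$ therefore reduces to
\[
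A\,\Prob[W=0,V=A]=\lambda\,\E W_+.
\]
Now take expectations in \eqref{taylor} with $z=J=0$. Here
$g(w)=\frac12\int_0^\infty t^2e^{-|w|t-t^2/2}dt$ is bounded and Lipschitz. Also,
$S=-A^2/2$ on $\{W=0,V=A\}$ and $S=0$ elsewhere. As $\E V^4\le2\lambda A^2$, we
obtain
\begin{equation}\label{expansion}
\Prob[W\le0]-\frac12=\frac A2\,\E W_+-\frac1{6\lambda}\E\{V^3g(W)\}+O(A^2).
\end{equation}

In case (i), $\E^WV^3/(\lambda A)$ is bounded by $2$ in absolute value and tends
to $-2$ in probability. Since $g=(wf)'$,
\[
\E g(Z)=\E\{Z^2f(Z)\}=\int_0^\infty w^2(1-\Phi(w))\,dw=\tfrac23\varphi_0.
\]
Thus \eqref{expansion} is asymptotic to
$(\frac12+\frac29)\varphi_0A=\kappa A$.

In cases (ii) and (iii) we have
$\E|V|^\nu/\lambda=jA^{\nu-1}\E W_++O(\eps^{\nu-2})$, with $j=1$ and $j=2$
respectively. In particular $\beta\sim j\varphi_0A^2$, and \eqref{expansion} is
asymptotic to $\varphi_0A/2$.

The matching upper bounds are Theorems \ref{main}, \ref{thm3} and \ref{exch}.
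\end{proof}

\subsection{General test functions}

\cite{RR} and \cite{Rollin} state their bounds for the following classes. Let
$h^+_\eps(x)$ and $h^-_\eps(x)$ be the supremum and infimum of $h$ over
$[x-\eps,x+\eps]$. Let $\mathcal H$ be a class of measurable functions bounded
by $1$ in absolute value, closed under affine changes of the variable and under
$h\mapsto h_\eps^\pm$. Assume that $\E\{h^+_\eps(Z)-h^-_\eps(Z)\}\le a\eps$ for
all $h\in\mathcal H$ and $\eps>0$. The improvement in order carries over, with
constants that we have not optimized.

\begin{theorem}[cf.\ Theorem 2.1 of \cite{Rollin}]\label{class}
Assume \eqref{setting}. Then, for every $A>0$,
\[
\sup_{h\in\mathcal H}|\E h(W)-\E h(Z)|
\le4\eta+aA+\frac4\lambda\E\{V^2I[|V|>A]\}.
\]
\end{theorem}

\begin{proof}
We may assume that $\eta\le1/2$. Apply the hypothesis to $h(c\,\cdot)$ and
$\eps/c$, and let $c\to\infty$. This gives
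$\int(h^+_\eps-h^-_\eps)\,dx\le a\eps\sqrt{2\pi}$ for all $h\in\mathcal H$.
Hence $\bar h(x)=(2\eps)^{-1}\int_{x-\eps}^{x+\eps}h^+_\eps$ satisfies
$\int|\bar h'|\le a\sqrt{\pi/2}$, as well as $h\le\bar h\le h^+_{2\eps}$. The
same construction works from below. Letting $\eps\to0$, we see that it suffices
to prove the bound for such functions $\bar h$.

The solution of $f'-wf=\bar h-\E\bar h(Z)$ is $f=-\int f_z\,\bar h'(z)\,dz$. It
satisfies $|f|\le\sqrt{2\pi}$ and $|f'|\le4$ \citep[Lecture~II, Lemma~3]{Stein}.
Each $f_z'$ has total variation $2(p+q)=2$, so $\int|f''|\le a\sqrt{2\pi}$. With
\[
\Xi=G(W')-G(W)-Vf(W)-\tfrac12V^2f'(W)=\tfrac12\int_W^{W'}(W'-s)^2f''(s)\,ds,
\]
we have
\begin{equation}\label{Xi}
\E\{f'(W)-Wf(W)\}=\E\{(1-T)f'(W)\}-\frac{\E\{Rf(W)\}+\E\,\Xi}\lambda.
\end{equation}
The terms not involving $\Xi$ contribute at most $4\eta$, and $|\Xi|\le4V^2$.

Let $K(s)=(W'-s)_+-(W-s)_+-VI[W>s]$. This equals $|W'-s|$ for $s$ strictly
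between $W$ and $W'$, and it is non-negative everywhere. On $\{|V|\le A\}$ we
therefore have $|\Xi|\le\frac A2\int K|f''|$. Finally,
\[
\E K(s)=\E\{(\lambda W-R)I[W>s]\}\le\tfrac12(\lambda+\E|R|)\le\tfrac34\lambda,
\]
and $\frac38\sqrt{2\pi}<1$.
\end{proof}

With $A=2\sqrt{\beta/a}$ and \eqref{eta}, this gives R\"ollin's term
$4\sqrt{a\beta}$, while his coefficients $6$ and $19$ become $2$ and $12$. If
$|V|\le A$, the terms in $A^3/\lambda$ and $A^2/\sqrt\lambda$ are replaced by
$aA$.

\section{Discussion}\label{disc}

The constants have a simple explanation in the generator picture of
\cite{Barbour}. By \eqref{avg}, the functions $G_i$ solve Poisson equations for
the operator
\[
\frac2{A^2}\bigl(G(w-A)-G(w)+AG'(w)\bigr)-wG'(w),
\]
which belongs to a process that drifts upwards and jumps only downwards. In
$\frac{13}{18}=\frac12+\frac29$, the part $\frac12$ comes from the single upward
jump at the threshold. It is already present for the symmetric binomial law,
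where $A=2/\sqrt n$ and \cite{HM} proved the sharp bound $1/\sqrt{2\pi n}$. The
part $\frac29$ comes from the skewness of the other jumps, which exchangeability
removes to first order. The factor $\sqrt2$ in the third moment bound arises
because an exchangeable pair must also make the crossing jump in reverse, which
doubles its contribution to $\beta$.

Exchangeability has a more drastic effect on Theorem~2.1 of \cite{SZ}, which
gives \eqref{SZ} with $\E|\E^W\{V|V|\}|/\lambda$ in place of $3A$. This is false
under \eqref{setting} alone. Let $W'=(1-\lambda)W+\xi$ be a step of a stationary
autoregression, where $\xi$ is independent of $W$, takes each of the values
$\pm1$ with probability $\lambda-\lambda^2/2$, and is zero otherwise. Then
$R=0$, $\E|1-T|\le\lambda$ and $\E|\E^W\{V|V|\}|=O(\lambda^2)$, so the bound
tends to zero with $\lambda$. However, the fourth cumulant of $W$ tends to $1/2$
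and the sixth moment stays bounded, so $\dk$ does not tend to zero.

What survives is a version that conditions in both directions of time:
\[
\dk\le\E|1-T|+\frac{\E|R|}\lambda
+\frac{\E\bigl|\E^W\{V|V|\}\bigr|+\E\bigl|\E^{W'}\{V|V|\}\bigr|}{2\lambda}.
\]
It follows from \eqref{Xi} with $f=f_z$ by the monotonicity argument of
\cite{SZ}. Indeed, up to a constant, $f_z'$ is the difference of the two
non-decreasing functions $wf_z(w)$ and $I[w>z]$. Their sum, suitably centred, is
a function $\theta$ with $|\theta|\le1$, and
$|\Xi|\le\frac12V|V|(\theta(W')-\theta(W))$.

We have not been able to decide whether the term $\beta/3$ in
Theorem~\ref{thm3} can be dropped for all $\beta$. If it can, both inequalities
of \cite{Rollin} would hold in the Kolmogorov distance with the optimal
constants and without remainder.

\end{document}
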